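\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\RA}{R^*_{\mathfrak A}}
\newcommand{\RD}{R^*_{\mathfrak A,\mathfrak D}}
\newcommand{\Req}{R_{\mathrm{eq}}}
\allowdisplaybreaks

\begin{document}

\title{Device-to-Device Coded Caching with Distinct Cache Sizes: Beyond the Acyclic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the worst-case delivery load of a cache-aided device-to-device (D2D) network with $K$ users, unequal cache sizes and uncoded placement. Ibrahim, Zewail and Yener gave two linear programs for this load, one describing XOR-based schemes and one derived from the acyclic index-coding bound, and observed numerically that their values agree. It is shown here that this fails for every $K\ge 6$, and that the acyclic bound is the one that is loose. The proof uses a new converse, based on the Lov\'asz extension of an entropy function, which holds for arbitrary delivery schemes. This converse determines the minimum load of every network with two cache sizes, for any number of users and any amount of memory. More generally, it does so whenever the users below a water-filling level have equal caches. The minimum load is also found for all four-user networks and for a region in which all cache sizes may differ. For arbitrary cache sizes, it is determined within a factor of two.
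\end{abstract}

\begin{IEEEkeywords}
Coded caching, device-to-device communication, unequal cache sizes, uncoded placement, submodularity.
\end{IEEEkeywords}

\section{Introduction}

In coded caching \cite{MN}, the caches are filled so that a single transmission is later useful to several users. For equal cache sizes and at least as many files as users, the scheme of \cite{MN} is optimal under uncoded placement \cite{WTP,YMA}. The proof in \cite{WTP} averages the acyclic index-coding bound \cite{ABK} over orderings of the users, and this has become the standard converse for uncoded placement. Reference \cite{JCM} introduced the device-to-device (D2D) version of the problem, in which only the users transmit.

Server-based schemes for unequal caches appear in \cite{WLTL,YG,AOJ,IZYserver}. The D2D problem with unequal caches was studied by Ibrahim, Zewail and Yener \cite{IZY}. They expressed the best XOR-based scheme as a linear program \textbf{O1}, and derived a second program \textbf{O2} from the acyclic bound. They matched the two for three users, for nearly equal caches, and for total cache size at most $2$ or at least $K-1$ libraries. Elsewhere they reported numerical agreement. Reference \cite{IZYserver} reports the same agreement for server-based delivery.

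The derivation of \textbf{O2} treats the transmitters as separate index-coding problems, which corresponds to the one-shot delivery model of \cite{YWSC}. For unrestricted delivery, reference \cite{KNL} extended the argument of \cite{LMYA} to obtain $R\ge K/\sum_k m_k-1$, where $m_k$ is the fraction of the library stored by user $k$. That bound depends only on the total cache size. The three-user case was solved in \cite{KWA} in the language of distributed computing.

In this paper, we develop a converse that holds for unrestricted delivery and accounts for the individual cache sizes. We use it to find the exact load of all networks with two cache sizes, all four-user networks, and further networks in which all sizes may differ. In each case XOR delivery is optimal. We also show that \textbf{O2} is strictly below the optimum in a network with $K$ users, for every $K\ge6$. We do not prove that XOR delivery is optimal for all cache sizes. In that generality we prove a gap of at most two.

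Submodularity is known to improve on the acyclic bound for fixed index-coding instances \cite{BKL,ABK}. Our starting inequality combines the genie argument of \cite{WTP,YMA} with the observation in \cite{LMYA} that a user learns nothing from its own signal. The new step is to apply it to weighted families of subfiles through the Lov\'asz extension \cite{Lov}, and to construct weights that match an explicit scheme.

Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results. Sections \ref{sec:scheme} and \ref{sec:ach} contain the schemes and the achievability proofs. Section \ref{sec:conv} contains the converse proofs. Section \ref{sec:disc} discusses server-based systems and the general case, and Section \ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

\textit{Notation:} $[K]=\{1,\dots,K\}$ and $x^+=\max\{x,0\}$. For real $x$, $\binom x2=x(x-1)/2$ and $q(x)=x(x+1)/2$. We often use the identity $q(x)-q(x-\delta)=\delta x-\binom\delta2$.

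There are $K\ge2$ users and $N\ge K$ independent, uniformly distributed files $W_1,\dots,W_N$ of $F$ bits each. The cache $Z_k$ of user $k$ holds at most $m_kNF$ bits copied from the library, where $0\le m_1\le\dots\le m_K\le1$ and $\sum_km_k\ge1$. Once the demands $\bm d$ are announced, each user $j$ broadcasts a signal $X_j$, which is an arbitrary function of $Z_j$ and $\bm d$. User $k$ must recover $W_{d_k}$ from $Z_k$ and $X=(X_1,\dots,X_K)$, with error probability vanishing as $F\to\infty$. The load is the total length of the signals divided by $F$, maximized over $\bm d$.

\begin{definition}
$\RA(\bm m)$ is the infimum of the achievable loads.
\end{definition}

\begin{definition}
In an \emph{XOR scheme}, every transmission is the XOR of equally long pieces, one for each intended receiver. Each piece is stored by the sender and by the other intended receivers. The least load of a D2D XOR scheme is $\RD(\bm m)$, the value of \textbf{O1} in \cite[Theorem 1]{IZY}. In a \emph{server-based} XOR scheme, the only sender is a server that holds the library.
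\end{definition}

\begin{definition}
The \emph{water level} $\mu$ is the solution in $[0,m_{K-1}]$ of
\begin{equation}\label{eq:mu}
\sum_{k=1}^K(m_k-\mu)^+=1-\mu .
\end{equation}
The $l$ users with $m_k<\mu$ are called \emph{small}, and the other $n=K-l$ users are called \emph{large}. We write $\bar m_k=\min\{m_k,\mu\}$.
\end{definition}

The left side of \eqref{eq:mu} minus the right side is strictly decreasing on $[0,m_{K-1}]$. It is nonnegative at $0$ and equals $m_K-1\le0$ at $m_{K-1}$. Hence $\mu$ is well defined, $n\ge2$, and
\begin{equation}\label{eq:top}
\sum_{k>l}m_k=1+(n-1)\mu .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Performance Bounds}

We begin with a family of lower bounds that is valid for all cache sizes.

\begin{theorem}\label{thm:lb}
Let $x>-1/2$ and $\delta_1,\dots,\delta_l\ge1$ be real. Put $\delta_k=1$ for $k>l$ and $D_k=\sum_{j=k}^K\delta_j$. Then
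\begin{equation}\label{eq:lb}
\big(q(x)+\epsilon\big)\big(1+\RA(\bm m)\big)\ \ge\ D_1x-\sum_{k=1}^{K-1}\left[\binom{\delta_k}{2}+\delta_kD_{k+1}\bar m_k\right]
\end{equation}
with $\epsilon=1/8$. If $x$ and all $\delta_k$ are integers, \eqref{eq:lb} holds with $\epsilon=0$.
\end{theorem}
\begin{proof}
See Section \ref{sec:pflb}.
\end{proof}

Let $\Req$ be the piecewise linear function through the points $(t,K/t-1)$, $t\in[K]$. It is the load of the equal-cache scheme of \cite{JCM} as a function of the total cache size. Define the \emph{effective total cache size}
\begin{equation}\label{eq:tau}
\tau(\bm m)=1+\frac2K\sum_{k=1}^{K-1}(K-k)\bar m_k .
\end{equation}

\begin{corollary}\label{cor:eq}
$\RA(\bm m)\ge \Req(\tau(\bm m))$.
\end{corollary}
\begin{proof}
Take all $\delta_k=1$ and $x=t\in[K-1]$. Then \eqref{eq:lb} reads $\RA\ge\frac{K(2t+1-\tau)}{t(t+1)}-1$. These are the linear pieces of $\Req$.
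\end{proof}

\begin{remark}
By \eqref{eq:top}, $\sum_km_k=1+\sum_{k<K}\bar m_k$. The weights $2(K-k)/K$ decrease and have mean one, so $\tau\le\sum_km_k$, with equality only if $l=0$. Corollary \ref{cor:eq} therefore improves strictly on \cite{KNL} whenever $l\ge1$. The condition $l=0$ is equivalent to $(K-2)m_1\ge\sum_{k\ge2}m_k-1$, under which \cite[Theorem 4]{IZY} achieves $\Req(\sum_km_k)$. That condition is thus also necessary. The small-memory load of \cite[Theorem 5]{IZY} equals $\Req(\tau)$, so its converse holds for unrestricted delivery.
\end{remark}

The next theorem locates the minimum load within a constant factor.

\begin{theorem}\label{thm:gap}
Let $r=\sum_{k=1}^{K-1}\prod_{j=1}^k(1-\bar m_j)$. For every $\bm m$,
\begin{equation}
\RA(\bm m)\le\RD(\bm m)\le r\le\min\Big\{2\RA(\bm m),\ \tfrac32\RA(\bm m)+\tfrac13\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
\textbf{Achievability}: Section \ref{sec:achgap}. \textbf{Converse}: Section \ref{sec:convgap}.
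\end{proof}

\subsection{Explicit Characterization Results}

Let $l\ge1$. A \emph{staircase} is a sequence $\bm j=(j_0,\dots,j_l)$ in $\{0,\dots,n\}$ such that $j_0\ge1$ and, for each $i<l$, either $j_{i+1}<j_i$ or $j_{i+1}=j_i\in\{0,n\}$. Put
\begin{equation}\label{eq:b}
b_i=C\binom li\prod_{s<i}j_s\prod_{s>i}(n-j_s),\qquad 0\le i\le l,
\end{equation}
where $C$ is chosen so that $\sum_ij_ib_i=1$. This is possible because $j_ib_i>0$ at the last index with $j_i=n$, or at $i=0$ if there is none. Define
\begin{equation}
m_{\bm j}=\frac1l\sum_i i\,j_ib_i,\qquad \mu_{\bm j}=\frac1{n-1}\sum_i(j_i-1)j_ib_i,\qquad R_{\bm j}=\sum_i(n-j_i)b_i .
\end{equation}
The following is our main characterization.

\begin{theorem}\label{thm:two}
Suppose $l\ge1$ and $m_1=\dots=m_l=m$. The caches of the large users are arbitrary. Then
\begin{equation}\label{eq:two}
\RA(\bm m)=\RD(\bm m)=\min_{\pi}\Big\{\sum_{\bm j}\pi_{\bm j}R_{\bm j}\ :\ \sum_{\bm j}\pi_{\bm j}m_{\bm j}\le m,\ \ \sum_{\bm j}\pi_{\bm j}\mu_{\bm j}\le\mu\Big\},
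\end{equation}
where $\pi$ ranges over probability distributions on staircases.
\end{theorem}
\begin{proof}
\textbf{Achievability}: Section \ref{sec:scheme}. \textbf{Converse}: Section \ref{sec:convtwo}.
\end{proof}

If $\bm m$ takes at most two values, then either $l=0$ or Theorem \ref{thm:two} applies. So all such networks are solved.

We turn to the program \textbf{O2} of \cite[Theorem 2]{IZY}. It maximizes $-\lambda_0-\sum_km_k\lambda_k$ over $\lambda_0\in\mathbb R$, $\lambda_k\ge0$ and, for each $j$, a random ordering of $[K]\setminus\{j\}$. The constraints are
\begin{equation}\label{eq:O2}
\lambda_0+\sum_{k\in\mc S}\lambda_k+\gamma_{\mc S}\ge0\quad\text{for all nonempty }\mc S\subseteq[K].
\end{equation}
For $2\le|\mc S|<K$, $\gamma_{\mc S}$ is the minimum over $j\in\mc S$ of the expected number of users that precede all of $\mc S\setminus\{j\}$ in ordering $j$. Singletons have $\gamma_{\mc S}=K-1$, and $\gamma_{[K]}=0$.

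\begin{theorem}\label{thm:O2}
Let $K\ge6$ and $\bm m=[0,\dots,0,\frac14,\frac14,\frac14,\frac14,\frac12,1]$. Then $\RA(\bm m)=\RD(\bm m)=K-6+\frac53$, whereas the value of \textbf{O2} is at most $K-6+\frac{13}8$.
\end{theorem}
\begin{proof}
\textbf{Achievability}: Example \ref{ex:six}. \textbf{Converse}: Section \ref{sec:convO2}, which also bounds \textbf{O2}.
\end{proof}

The next result allows all cache sizes to differ.

\begin{theorem}\label{thm:near}
For every $K\ge3$ and non-integer $\tau_0\in(1,K-1)$, there is an $\varepsilon>0$ such that
\begin{equation}
\RA(\bm m)=\RD(\bm m)=\Req(\tau_0)
\end{equation}
whenever $\tau(\bm m)=\tau_0$ and $m_1\ge\mu-\varepsilon$.
\end{theorem}
\begin{proof}
\textbf{Achievability}: Section \ref{sec:achnear}. \textbf{Converse}: Corollary \ref{cor:eq}.
\end{proof}

The last result covers every network with four users.

\begin{theorem}\label{thm:four}
For $K=4$, both $\RA(\bm m)$ and $\RD(\bm m)$ equal
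\begin{equation}\label{eq:four}
\max\Big\{3-3\bar m_1-2\bar m_2-\bar m_3,\ \frac{5-3\bar m_1-2\bar m_2-\bar m_3}{3},\ 2-2\bar m_1-\bar m_2,\ 1-\bar m_1\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
\textbf{Achievability}: Section \ref{sec:achgap}. \textbf{Converse}: Section \ref{sec:convfour}.
\end{proof}

\section{General Caching Scheme}\label{sec:scheme}

\subsection{Reduction to a Server-based System}

The following lemma extends the transmitter-dependent file splitting used for \cite[Theorem 4]{IZY}.

\begin{lemma}\label{lem:red}
If a server-based XOR scheme for $K-1$ users with caches $\bar m_1,\dots,\bar m_{K-1}$ has load $R$, then $\RD(\bm m)\le R$.
\end{lemma}
\begin{proof}
By \eqref{eq:top}, there are $\kappa_j\ge0$, $j>l$, with sum one and $m_j=\kappa_j+(1-\kappa_j)\mu$. Split each file into parts of relative sizes $\kappa_j$. Large user $j$ stores part $j$ of every file and acts as the server for that part. On part $j$, the other users run the given scheme, with the other large users using cache size $\mu$. User $j$ then stores the fraction $\kappa_j+(1-\kappa_j)\mu=m_j$ of the library, and the load is $\sum_j\kappa_jR=R$.
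\end{proof}

\subsection{Staircase Schemes}

Fix any $l\ge1$ and $n\ge2$ with $l+n=K$, and a staircase $\bm j$. We give a server-based XOR scheme with load $R_{\bm j}$ for $l$ small users with cache $m_{\bm j}$ and $n-1$ large users with cache $\mu_{\bm j}$. Memory sharing and Lemma \ref{lem:red} then prove achievability in Theorem \ref{thm:two}. As in \cite{IZYserver}, a piece may be stored by more users than its transmission requires. Below, $\mc A$ is a set of small users and $\mc B$ is a set of large users. From \eqref{eq:b},
\begin{equation}\label{eq:bal}
(l-i)\,j_ib_i=(i+1)(n-j_{i+1})\,b_{i+1},\qquad 0\le i<l .
\end{equation}

\subsubsection{Placement phase}
For each $i$, a fraction $j_ib_i$ of every file is divided equally among the pairs $(\mc A,\mc B)$ with $|\mc A|=i$ and $|\mc B|=j_i-1$. Subfile $(\mc A,\mc B)$ is stored by the users in $\mc A\cup\mc B$. This uses cache sizes $m_{\bm j}$ and $\mu_{\bm j}$.

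\subsubsection{Delivery phase}
For each pair with $|\mc A|=i$ and $|\mc B|=j_i\le n-1$, the server sends one XOR to $\mc A\cup\mc B$, of normalized length
\[
v_i=\frac{(n-j_i)b_i}{\binom li\binom{n-1}{j_i}} .
\]
The piece for $k\in\mc B$ is subfile $(\mc A,\mc B\setminus\{k\})$ of $W_{d_k}$, which has length $v_i$.

For $k\in\mc A$, each subfile $(\mc A\setminus\{k\},\mc B')$ of $W_{d_k}$ is divided equally among the $j_i$-subsets of $\mc B'$. The piece for $k$ is the union of the shares labeled $\mc B$. Such subsets exist when $j_i<j_{i-1}$. When $j_i=j_{i-1}$, both sides of \eqref{eq:bal} vanish at $i-1$, so there is neither a subfile nor a signal. By symmetry and \eqref{eq:bal}, the piece has length $j_{i-1}b_{i-1}/\big(\binom l{i-1}\binom{n-1}{j_i}\big)=v_i$.

Every piece is stored by the other receivers of its signal, and every missing subfile is delivered. The load is $R_{\bm j}$.

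\subsubsection{Properties}
We have $\mu_{\bm j}-m_{\bm j}=\frac1{l(n-1)}\sum_ij_ib_i[(l-i)(j_i-1)-i(n-j_i)]$. Applying \eqref{eq:bal} to the second term gives
\begin{equation}\label{eq:diff}
\mu_{\bm j}-m_{\bm j}=\frac1{l(n-1)}\sum_{i<l}(l-i)(j_i-1-j_{i+1})\,j_ib_i .
\end{equation}
For $t\in[K]$, the staircase $j_i=\min\{n,(t-i)^+\}$ recovers the scheme of \cite{MN}. Each subfile is stored $t-1$ times and each signal serves $t$ users, so by \eqref{eq:diff},
\begin{equation}\label{eq:MN}
m_{\bm j}=\mu_{\bm j}=\frac{t-1}{K-1},\qquad R_{\bm j}=\frac Kt-1 .
\end{equation}

Two functions link these schemes to the converse:
\begin{equation}
\Omega(x)=\max_{j\in\{0,\dots,n\}}\Big[jx-\binom j2\Big],\qquad h(x)=nx+\frac n2-\Omega(x).
\end{equation}
The maximum is attained at $j=\min\{n,\lceil x\rceil^+\}$. Both functions are nondecreasing, and $\Omega$ is convex. Moreover $\Omega(x)=0$ for $x\le0$, and $h(x)=n^2/2$ for $x\ge n-1$.

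\begin{lemma}\label{lem:tight}
Suppose that real numbers $\omega,\lambda,c,x_i,w_i$ satisfy
\begin{equation}\label{eq:sys}
\omega=iw_i+\Omega(x_i),\qquad (l-i)w_{i+1}+i\lambda+h(x_i)=c
\end{equation}
and $\Omega(x_i)=j_ix_i-\binom{j_i}2$ for every $i$ with $b_i>0$. Terms with a zero coefficient are omitted. Then
\[
\omega R_{\bm j}+l\lambda m_{\bm j}+\tfrac n2\big(1+(n-1)\mu_{\bm j}\big)=c .
\]
\end{lemma}
\begin{proof}
We have $(n-j_i)\Omega(x_i)=j_i[h(x_i)-nj_i/2]$. With \eqref{eq:bal}, this gives
\[
\omega R_{\bm j}=\sum_i(n-j_i)b_i[iw_i+\Omega(x_i)]=\sum_ij_ib_i\big[(l-i)w_{i+1}+h(x_i)-\tfrac n2j_i\big].
\]
The last bracket equals $c-i\lambda-nj_i/2$, and $\sum_ij_i^2b_i=1+(n-1)\mu_{\bm j}$.
\end{proof}

\subsection{Example}

\begin{example}\label{ex:six}
Let $\bm m=[\frac14,\frac14,\frac14,\frac14,\frac12,1]$, so that $\mu=\frac12$, $l=4$ and $n=2$. The staircases $(2,1,0,0,0)$, $(2,2,0,0,0)$ and $(2,2,1,0,0)$ have $(m_{\bm j},\mu_{\bm j},R_{\bm j})$ equal to $(\frac15,\frac15,2)$, $(\frac14,1,\frac32)$ and $(\frac25,\frac25,1)$. Mixing them with weights $\frac12,\frac13,\frac16$ gives $(\frac14,\frac12,\frac53)$. Each additional user with an empty cache can be sent its file uncoded. This achieves the load in Theorem \ref{thm:O2}.
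\end{example}

\section{Caching Scheme: Achievability}\label{sec:ach}

\subsection{Achievability Proof of Theorems \ref{thm:gap} and \ref{thm:four}}\label{sec:achgap}

Both follow from Lemma \ref{lem:red} and known server-based schemes. For sorted caches $\bar m_1,\dots,\bar m_{K-1}$, independent placement with zero-padded XORs has load $r$ \cite{WLTL}. A zero-padded XOR splits into XORs of equally long pieces, so this is an XOR scheme. For three users with caches $\bar m_1\le\bar m_2\le\bar m_3$, reference \cite{IZYserver} gives a server-based XOR scheme with load \eqref{eq:four}.

\subsection{Achievability Proof of Theorem \ref{thm:near}}\label{sec:achnear}

Let $t=\lfloor\tau_0\rfloor\le K-2$. For $\bm p\in\mathbb R^{K-1}$, define the affine function
\[
\Lambda(\bm p)=\frac{Kt-\sum_k(K-k)p_k}{q(t)}-1 .
\]
Then $\Lambda(\bar m_1,\dots,\bar m_{K-1})=\Req(\tau_0)$. Call $\bm p$ \emph{good} if a server-based XOR scheme with caches $\bm p$ has load $\Lambda(\bm p)$. Good vectors form a convex set. By \eqref{eq:MN}, it contains the constant vectors with entries in $[\frac{t-1}{K-1},\frac t{K-1}]$.

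In this paragraph, let $l\in[K-2]$ be arbitrary and $n=K-l$. Choose an integer $i^*$ with $(t+1-n)^+\le i^*\le\min\{l,t\}-1$. Take the staircase with $j_i=\min\{n,t+1-i\}$ for $i\le i^*$ and $j_i=(t-i)^+$ for $i>i^*$. It drops by two at $i^*$, so $\mu_{\bm j}>m_{\bm j}$ by \eqref{eq:diff}. Whenever $b_i>0$, we have $0\le t-i\le n-1$ and $j_i\in\{t-i,t-i+1\}$. Lemma \ref{lem:tight} therefore applies with
\[
x_i=t-i,\quad w_i=t-\tfrac{i-1}2,\quad \omega=q(t),\quad \lambda=n+\tfrac{l-1}2,\quad c=Kt+\tfrac n2-q(t).
\]
Since $l\lambda=\sum_{k\le l}(K-k)$ and $\binom n2=\sum_{k>l}(K-k)$, it shows that the vector $\bm p^l$ with $l$ entries $m_{\bm j}$ followed by $n-1$ entries $\mu_{\bm j}$ is good.

Now put $\pi_l=(\bar m_{l+1}-\bar m_l)/(p^l_{l+1}-p^l_l)\ge0$ for $l\in[K-2]$. For small $\varepsilon$,
\[
(\bar m_1,\dots,\bar m_{K-1})=\sum_l\pi_l\bm p^l+\Big(1-\sum_l\pi_l\Big)(\nu,\dots,\nu)
\]
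for some $\nu$. As $\varepsilon\to0$, we have $\pi_l\to0$ and $\nu\to(\tau_0-1)/(K-1)$, uniformly in $\bm m$. This limit is interior to the interval above. Hence the left side is good for small $\varepsilon$, and Lemma \ref{lem:red} completes the proof.

\section{Optimality with Uncoded Placement}\label{sec:conv}

\subsection{Weighted Entropy Inequalities}

Consider any scheme with load $R$. By time sharing over all relabelings of the files, we may assume that the same fraction $a_{\mc S}$ of each file is stored exactly at the users in $\mc S\subseteq[K]$. Thus $\sum_{\mc S}a_{\mc S}=1$ and $\sum_{\mc S\ni k}a_{\mc S}\le m_k$.

Fix distinct demands. A \emph{message} is a pair $v=(k,\mc S)$ with $k\notin\mc S$. It stands for the part of $W_{d_k}$ stored exactly at $\mc S$. Its \emph{type} is $\mc U_v=\mc S\cup\{k\}$. For a set $V$ of messages, let $W^V$ denote all library bits outside these messages, and put
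\[
\rho(V)=H(X\mid W^V)/F,\qquad \rho_k(V)=H(X_k\mid W^V)/F .
\]
These functions vanish on the empty set and are monotone and submodular. Indeed, the increment of $F\rho$ due to a message $v$ is the mutual information between $X$ and that message, given the bits outside $V\cup\{v\}$. By independence, this cannot decrease when more bits are given. The same argument applies to $\rho_k$.

For a nonnegative function $f$ on messages, define
\[
\Psi(f)=\int_0^\infty\rho(\{f>y\})\,dy,\qquad \Psi_k(f)=\int_0^\infty\rho_k(\{f>y\})\,dy,\qquad \langle f\rangle_k=\sum_{\mc S\not\ni k}a_{\mc S}f(k,\mc S).
\]
As Lov\'asz extensions of monotone submodular functions, $\Psi$ and $\Psi_k$ are monotone, positively homogeneous and subadditive \cite{Lov}. They are additive on \emph{comonotone} pairs $f,g$, meaning that no two messages are strictly ordered by $f$ and $g$ in opposite ways. Also $\Psi(1)\le R$ and $\Psi\le\sum_k\Psi_k$. Since $X_k$ is a function of $Z_k$, the value $\Psi_k(f)$ depends on $f$ only at messages stored by user $k$.

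We omit the Fano terms, whose total vanishes as $F\to\infty$. For $\mc B\subseteq[K]$, write $u_{\mc B}(v)=|\mc U_v\cap\mc B|$.

\begin{lemma}\label{lem:basic}
For every $f\ge0$ and $\mc B\subseteq[K]$,
\begin{equation}\label{eq:basic}
|\mc B|\,\Psi(f)\ \ge\ \Psi\big((|\mc B|-u_{\mc B})f\big)+\sum_{k\in\mc B}\big[\Psi_k(f)+\langle f\rangle_k\big].
\end{equation}
If $g\ge0$ and $f$ are comonotone, then
\begin{equation}\label{eq:peel}
\Psi(g+u_{\mc B}f)\ \ge\ \Psi(g)+\sum_{k\in\mc B}\big[\Psi_k(f)+\langle f\rangle_k\big].
\end{equation}
\end{lemma}
\begin{proof}
For any $V$ and $k$,
\[
H(X\mid W^V)\ge H(X_k\mid W^V)+H(X\mid Z_k,W^V).
\]
From $X$ and $Z_k$, user $k$ decodes its own messages in $V$, which are independent of $(Z_k,W^V)$. The messages then left unknown are those $v\in V$ with $k\notin\mc U_v$. Hence
\[
\rho(V)\ge\rho_k(V)+\sum_{\mc S:\,(k,\mc S)\in V}a_{\mc S}+\rho(\{v\in V:k\notin\mc U_v\}).
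\]
Integrating over $V=\{f>y\}$ gives \eqref{eq:basic} for $\mc B=\{k\}$. Summing over $k\in\mc B$ and using subadditivity gives \eqref{eq:basic} in general. For comonotone $f$ and $g$,
\[
\Psi(g)+|\mc B|\Psi(f)=\Psi(g+|\mc B|f)\le\Psi(g+u_{\mc B}f)+\Psi\big((|\mc B|-u_{\mc B})f\big).
\]
Together with \eqref{eq:basic}, this proves \eqref{eq:peel}.
\end{proof}

We will apply \eqref{eq:peel} to the small users. The next lemma handles the large users. It uses the terms $\Psi_k$ left by \eqref{eq:peel} to pay for whatever the small users transmit.

\begin{lemma}\label{lem:large}
For each $\mc A\subseteq[l]$, let $x(\mc A)$ be real and $\omega(\mc A)\ge\Omega(x(\mc A))$. Put $\eta(\mc A)=nx(\mc A)+n/2-\omega(\mc A)$ and $g(v)=\omega(\mc U_v\cap[l])$. Suppose that $f_1,\dots,f_l\ge0$ satisfy $f_k(v)\ge\eta(\mc U_v\cap[l])/n$ whenever $k\in\mc U_v$. Then
\[
\Psi(g)+\sum_{k\le l}\Psi_k(f_k)\ \ge\ \sum_{\mc S}a_{\mc S}\,\eta(\mc S\cap[l])-\frac n2\big(1+(n-1)\mu\big).
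\]
\end{lemma}
\begin{proof}
Let $\mc H$ be the set of large users and $u=u_{\mc H}$. For any $f\ge0$, inequality \eqref{eq:basic} and $\Psi\le\sum_k\Psi_k$ give
\begin{align}
\sum_{k\in\mc H}\langle f\rangle_k&\le(n-1)\Psi(f)-\Psi\big((n-u)f\big)+\sum_{k\le l}\Psi_k(f)\nonumber\\
&\le\Psi\big((u-1)^+f\big)+\sum_{k\le l}\Psi_k(f).\label{eq:large}
\end{align}
The second step uses $(n-1)f\le(n-u)f+(u-1)^+f$.

Let $f$ vanish on the messages of small users. For $k\in\mc H$, put
\[
f(k,\mc S)=\frac{(\eta-n\sigma/2)^+}{n-\sigma},\qquad \sigma=|\mc S\cap\mc H|=u-1,
\]
where $\eta,x,\omega$ are evaluated at $\mc S\cap[l]$. The inequality $\sigma x-\binom\sigma2\le\omega$ rearranges to $\sigma(\eta-n\sigma/2)\le(n-\sigma)\omega$. Hence $(u-1)^+f\le g$. Since $\eta\le h(x)\le n^2/2$, we also have $f\le\eta^+/n$. Hence $\Psi_k(f)\le\Psi_k(f_k)$ for $k\le l$.

The left side of \eqref{eq:large} is at least $\sum_{\mc S}a_{\mc S}(\eta-n\sigma/2)$, because the terms with $\sigma=n$ are nonpositive. Finally, $\sum_{\mc S}a_{\mc S}\sigma\le1+(n-1)\mu$ by \eqref{eq:top}.
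\end{proof}

\subsection{Proof of Theorem \ref{thm:lb}}\label{sec:pflb}

Work on the real line if $\epsilon=1/8$, and on the integers if $\epsilon=0$. In both cases $q+\epsilon\ge0$. Let $\Gamma(y)=q(y)+\epsilon$ for $y\ge-1/2$, and $\Gamma(y)=0$ otherwise. Then $\Gamma$ is convex and nondecreasing, and $q+\epsilon-\Gamma$ is nonincreasing. Consequently,
\begin{equation}\label{eq:Gam}
\Gamma(y)-\Gamma(y-\delta)\ge\delta y-\binom\delta2\qquad(\delta\ge0).
\end{equation}
Taking $\delta=0,\dots,n$ shows that $\Gamma\ge\Omega$.

For a set $\mc U$ and $0\le k\le l$, let $x_k(\mc U)=x-\sum_{j\in\mc U\cap[k]}\delta_j$. Evaluating $x_k$ at the type of a message, define
\[
g_k=\Gamma(x_k),\qquad f_k=\Gamma(x_k+\delta_k)-\Gamma(x_k).
\]
Both are nondecreasing functions of $x_k$, so they are comonotone. Also $g_{k-1}=g_k+u_{\{k\}}f_k$. Applying \eqref{eq:peel} for $k=1,\dots,l$ gives
\[
\Gamma(x)R\ge\Psi(g_l)+\sum_{k\le l}\big[\Psi_k(f_k)+\langle f_k\rangle_k\big].
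\]
Now use Lemma \ref{lem:large} with $x(\mc A)=x_l(\mc A)$ and $\omega=\Gamma(x_l)$. Its hypothesis holds because $\eta/n\le x_l+1/2$ and, when this number is positive,
\[
f_k=\delta_k(x_k+\tfrac12)+\tfrac12\delta_k^2\ge x_l+\tfrac12 .
\]
We obtain
\begin{equation}\label{eq:cost}
\Gamma(x)R\ge\sum_{\mc S}a_{\mc S}\Big[\sum_{k\in[l]\setminus\mc S}f_k(k,\mc S)+nx_l+\frac n2-\Gamma(x_l)\Big]-\frac n2\big(1+(n-1)\mu\big),
\end{equation}
where each $x_k$ is now evaluated at $\mc S$.

The difference $\Gamma(x_{k-1})-\Gamma(x_{k-1}-\delta_k)$ equals $f_k(k,\mc S)$ when $k\notin\mc S$. Its sum over $k\in\mc S\cap[l]$ is $\Gamma(x)-\Gamma(x_l)$. By \eqref{eq:Gam}, the bracket in \eqref{eq:cost} plus $\Gamma(x)$ is therefore at least
\[
\sum_{k\le l}\Big[\delta_kx_{k-1}-\binom{\delta_k}2\Big]+nx_l+\frac n2=D_1x+\frac n2-\sum_{k\le l}\binom{\delta_k}2-\sum_{k\in\mc S\cap[l]}\delta_kD_{k+1}.
\]
Average over $\mc S$ and use the cache constraints. Since $\binom n2\mu=\sum_{l<k<K}\delta_kD_{k+1}\bar m_k$, the result is \eqref{eq:lb}.

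\subsection{Converse Proof of Theorem \ref{thm:gap}}\label{sec:convgap}

First,
\begin{equation}\label{eq:cut}
\RA\ge1-\bar m_1 .
\end{equation}
For $l\ge1$, this is \eqref{eq:basic} with $f=1$ and $\mc B=\{1\}$. For $l=0$, it is \eqref{eq:lb} with $x=K-1$.

Next, put $p=x+1/2$ and $E(\bm\delta)=\sum_{k=1}^K(\delta_k^2+2\delta_kD_{k+1}\bar m_k)$, where $D_{K+1}=0$. With $\epsilon=1/8$, inequality \eqref{eq:lb} reads $p^2(1+\RA)\ge2D_1p-E(\bm\delta)$. Choosing $p=E/D_1$ gives
\begin{equation}\label{eq:quad}
1+\RA\ge D_1^2/E(\bm\delta).
\end{equation}
The right side is invariant under scaling of $\bm\delta$. Replacing the last $n$ entries of $\bm\delta$ by their mean preserves $D_1$ and does not increase $E$. Hence \eqref{eq:quad} holds for every nonnegative, nonincreasing $\bm\delta$ with $\delta_{l+1}>0$.

Let $P_k=\prod_{j\le k}(1-\bar m_j)$ and $s=\sum_{k=1}^{K-1}P_k^2$. Take $\delta_k=P_{k-1}$, noting that $P_l>0$. Then $D_1=1+r$. Since $\delta_k\bar m_k=P_{k-1}-P_k$,
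\[
E=\sum_{k=0}^{K-1}\big[P_k^2+2P_k(1-P_k)\big]=1+2r-s .
\]
The $\bar m_k$ are nondecreasing, so $P_{k+i}\le P_kP_i$ and $\sum_{k<j<K}P_j\le P_kr$. It follows that $r^2\le s(1+2r)$ and $r\le P_1(1+r)$. Thus \eqref{eq:quad} and \eqref{eq:cut} give
\[
\RA\ge\frac{r^2+s}{1+2r-s}\ge\frac{2r^2}{1+3r},\qquad \RA\ge\frac r{1+r}.
\]
The first bound is always at least $\frac23r-\frac29$, and is at least $r/2$ when $r\ge1$. The second is at least $r/2$ when $r\le1$.

\subsection{Converse Proof of Theorem \ref{thm:two}}\label{sec:convtwo}

Put $\lambda^*=n+(l-1)/2$, so that $l\lambda^*+\binom n2=\binom K2$. The following lemma, proved in the Appendix, supplies weights together with a staircase that attains them.

\begin{lemma}\label{lem:weights}
Let $\omega>0$ and $\lambda>\lambda^*$. There are real numbers $c,x_0,\dots,x_l,w_1,\dots,w_l$ that satisfy \eqref{eq:sys} for all $0\le i\le l$, and such that
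\begin{enumerate}
\item[(a)] $w_1\ge\dots\ge w_l$;
\item[(b)] $w_i\ge\Omega(x_{i-1})-\Omega(x_i)\ge h(x_i)^+/n$ for $1\le i\le l$;
\item[(c)] $j_i=\min\{n,\lceil x_i\rceil^+\}$ defines a staircase.
\end{enumerate}
\end{lemma}

By linear programming duality, the minimum in \eqref{eq:two} is the supremum over $\alpha,\beta>0$ of
\[
\Phi(\alpha,\beta)=\min_{\bm j}\big[R_{\bm j}+\alpha(m_{\bm j}-m)+\beta(\mu_{\bm j}-\mu)\big].
\]
We show that $R\ge\Phi(\alpha,\beta)$ for every such pair.

\emph{Case 1: $\alpha/\beta\le l\lambda^*/\binom n2$.} Define $\tau'$ by $\frac{\tau'-1}{K-1}=\frac{\alpha m+\beta\mu}{\alpha+\beta}$. Averaging two consecutive staircases from \eqref{eq:MN} gives $\Phi\le\Req(\tau')$. By \eqref{eq:tau},
\[
\frac{\tau-1}{K-1}=\frac{l\lambda^*m+\binom n2\mu}{\binom K2}.
\]
Since $m<\mu$, we have $\tau'\ge\tau$. Corollary \ref{cor:eq} now yields $\Phi\le\Req(\tau)\le R$.

\emph{Case 2: $\alpha/\beta>l\lambda^*/\binom n2$.} Apply Lemma \ref{lem:weights} with $\omega=\binom n2/\beta$ and $\lambda=\alpha\omega/l>\lambda^*$. For a message with $u_{[l]}=i$, put $g=\Omega(x_i)$ and $f=w_{\max\{i,1\}}$. By (a) and (b), both are nonnegative and nonincreasing in $i$, so they are comonotone. Also $g+u_{[l]}f=\omega$.

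Use \eqref{eq:peel} with $\mc B=[l]$. Then use Lemma \ref{lem:large} with $x(\mc A)=x_{|\mc A|}$, $\omega(\mc A)=\Omega(x_{|\mc A|})$ and all $f_k=f$. Its hypothesis holds by (b). Writing $i=|\mc S\cap[l]|$, we get
\begin{align*}
\omega R&\ge\sum_{\mc S}a_{\mc S}\big[(l-i)w_{i+1}+h(x_i)\big]-\frac n2\big(1+(n-1)\mu\big)\\
&\ge c-l\lambda m-\frac n2\big(1+(n-1)\mu\big).
\end{align*}
Substitute the value of $c$ that Lemma \ref{lem:tight} gives for the staircase in (c), and divide by $\omega$. The result is
\[
R\ge R_{\bm j}+\alpha(m_{\bm j}-m)+\beta(\mu_{\bm j}-\mu)\ge\Phi(\alpha,\beta).
\]

\subsection{Converse Proof of Theorem \ref{thm:O2}}\label{sec:convO2}

Here $\mu=1/2$. In \eqref{eq:lb}, take $x=2$, $\delta_k=2$ for the users with empty caches, and $\delta_k=1$ for the others. This gives
\[
3(1+\RA)\ge3(K-6)+12-\frac{5+4+3+2}4-\frac12=3(K-6)+8,
\]
so $\RA\ge K-6+\frac53$.

To bound \textbf{O2}, give weight $a_{\mc S}=1/8$ to each of the sets $\{i,K\}$ and $\{i,K-1,K\}$, where $i$ runs over the four users with cache $\frac14$. Then $\sum_{\mc S\ni k}a_{\mc S}=m_k$ for every $k$. Averaging \eqref{eq:O2} shows that the objective is at most $\sum_{\mc S}a_{\mc S}\gamma_{\mc S}$. Bound each $\gamma_{\mc S}$ by its term $j=K$.

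Fix an ordering of $[K-1]$ in which $p$ of these four users precede user $K-1$. The users with empty caches contribute at most $K-6$. The others contribute
\[
\frac12\Big(\frac32+\frac{4-p}4\Big)+\frac18\sum_{s=0}^3\min\{s,p\}.
\]
For $p=0,\dots,4$, this equals $\frac54,\frac32,\frac{13}8,\frac{13}8,\frac32$. Hence the value of \textbf{O2} is at most $K-6+\frac{13}8$.

\subsection{Converse Proof of Theorem \ref{thm:four}}\label{sec:convfour}

The first two terms of \eqref{eq:four} are pieces of $\Req(\tau)$, and the fourth is \eqref{eq:cut}. For the third, there are three cases. If $l=0$, it is the average of the first two terms with weights $\frac14$ and $\frac34$. If $l=1$, it is \eqref{eq:lb} with $x=\delta_1=2$. If $l=2$, apply \eqref{eq:basic} to user $1$ with $f=1$, and then to user $2$ with $f=1-u_{\{1\}}$. This gives $R\ge(1-m_1)+(1-m_1-m_2)$.

\section{Discussion}\label{sec:disc}

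\subsection{Server-based Delivery}

A server-based scheme for $K-1$ users is a D2D scheme with $m_K=1$. In that case $\mu=m_{K-1}$ and $\bar m_k=m_k$ for $k<K$, and our schemes need no sender other than user $K$. Theorem \ref{thm:two} therefore also gives the exact server-based load under uncoded placement for any two cache sizes. Likewise, Section \ref{sec:convO2} shows that the acyclic bound is not tight for five users with caches $[\frac14,\frac14,\frac14,\frac14,\frac12]$. The agreement observed in \cite{IZYserver} thus also fails in general.

\subsection{The General Trade-off}

Theorem \ref{thm:O2} shows that \textbf{O2} cannot prove the optimality of \textbf{O1} in general. The equality $\RA=\RD$ may nevertheless hold for all $\bm m$, and we have neither proved nor refuted it. The unresolved cases have $K\ge5$ and small users with different cache sizes. Outside the known exact regions, Theorem \ref{thm:gap} is the best guarantee that we prove. We do not claim that Theorem \ref{thm:lb} dominates \textbf{O2} at every $\bm m$, and none of our converse proofs relies on \textbf{O2}.

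\section{Conclusions}\label{sec:concl}

We have shown that the acyclic index-coding bound does not characterize coded caching with distinct cache sizes, even when the uncoded placement is optimized. A converse based on weighted entropies closes the gap for all networks with two cache sizes, for all four-user networks, and near the region where heterogeneity has no cost. In each of these cases, water-filling followed by server-based XOR delivery is optimal among all D2D delivery schemes. For arbitrary cache sizes, the same approach is optimal within a factor of two.

\appendix[Proof of Lemma \ref{lem:weights}]

Choose $x_0>0$ with $\Omega(x_0)=\omega$. System \eqref{eq:sys} can be written as
\begin{equation}\label{eq:sys2}
\Omega(x_i)=\Omega(x_0)-iw_i,\qquad h(x_i)=h(x_l)+(l-i)(\lambda-w_{i+1}),
\end{equation}
with $c=l\lambda+h(x_l)$.

\subsection*{Step 1: Existence and property (a)}

In this step only, replace $\Omega$ by $(1-2\zeta)\Omega+\zeta nx$ with $0<\zeta<1/2$. Keep $h=nx+n/2-\Omega$, and reset $\omega=\Omega(x_0)$. Now $\Omega$ is convex, and both functions are increasing bijections of $\mathbb R$. Given $c$, the equations
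\[
h(x_i)=c-i\lambda-\frac{l-i}{i+1}\big(\omega-\Omega(x_{i+1})\big)
\]
can be solved for $i=l,l-1,\dots,0$ in turn. Each solution is an increasing bijective function of $c$. Some $c$ therefore returns the prescribed $x_0$, and this solves \eqref{eq:sys2}.

Put $e_i=w_i-w_{i+1}$ for $1\le i<l$. Let $\theta\in[0,n]$ be a subgradient of $\Omega$ at $x_i$. The function $(n-\theta)\Omega-\theta h$ is minimized at $x_i$, so its second difference along $x_{i-1},x_i,x_{i+1}$ is nonnegative. By \eqref{eq:sys2}, this says that
\[
(n-\theta)\big[(i+1)e_i-(i-1)e_{i-1}\big]+\theta\big[(l-i+1)e_i-(l-i-1)e_{i+1}\big]\ge0 .
\]
At an index minimizing $e_i$, each bracket is at most $2e_i$. Hence all $e_i\ge0$, which is (a).

Suppose $x_l\ge x_0$. Then $w_l\le0$, and \eqref{eq:sys2} gives $x_{l-1}>x_l$. Repeating the argument gives $x_i>x_l$ for all $i<l$, which is impossible at $i=0$. So $x_l<x_0$, which implies $w_l>0$ and $w_1<\lambda$. All $w_i$ thus lie in $(0,\lambda)$. By \eqref{eq:sys2}, $\Omega(x_i)$ and $h(x_i)$ are within $l\lambda$ of their values at $x_0$. Their sum is $nx_i+n/2$, so the $x_i$ are bounded uniformly in $\zeta$. A subsequential limit as $\zeta\to0$ solves the original system and satisfies (a).

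\subsection*{Step 2: Spacing}

We claim that, for $i<l$,
\begin{equation}\label{eq:space}
x_i\le n\quad\Longrightarrow\quad x_{i+1}<x_i^+-1 .
\end{equation}
Let $Q(x)=\max_{j\in\mathbb Z}[jx-\binom j2]$ and $\hat h(x)=nx+n/2-Q(x)$. Then $Q\ge\Omega$ and $\hat h\le h$, with equality on $[-1,n]$. Shifting $j$ shows that $Q(x)-Q(x-s)=sx-\binom s2$ for every integer $s$.

Suppose \eqref{eq:space} fails at $i$. Put $z=x_i^+\in[0,n]$ and $y=z+i$, so that $x_i\le y-i$ and $x_{i+1}\ge y-i-1$. Define the quadratic
\[
G(s)=(l-s)\big[\Omega(x_0)-Q(y)\big]+(s+1)\big[\hat h(y-l)-h(x_l)\big]-(\lambda-\lambda^*)(s+1)(l-s).
\]
It is strictly convex because $\lambda>\lambda^*$. For integers $0\le s<l$, we have
\[
\frac{Q(y)-Q(y-s-1)}{s+1}+\frac{\hat h(y-s)-\hat h(y-l)}{l-s}=\Big(y-\frac s2\Big)+\Big(n-y+\frac{l+s-1}2\Big)=\lambda^*.
\]
By \eqref{eq:sys2}, we also have
\[
\frac{\Omega(x_0)-\Omega(x_{s+1})}{s+1}+\frac{h(x_s)-h(x_l)}{l-s}=\lambda .
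\]
Subtracting these two identities gives
\begin{equation}\label{eq:G}
G(s)=(l-s)\big[\Omega(x_{s+1})-Q(y-s-1)\big]+(s+1)\big[\hat h(y-s)-h(x_s)\big].
\end{equation}
Since $Q\ge\Omega$ and $\hat h\le h$, it follows that
\begin{equation}\label{eq:alt}
G(s)>0\quad\Longrightarrow\quad x_{s+1}>y-s-1\ \text{ or }\ x_s<y-s .
\end{equation}

At $s=i$, the arguments $z-1$ and $z$ lie in $[-1,n]$, so \eqref{eq:G} gives $G(i)\ge0$. By strict convexity, $G$ is positive on all of $[-1,i)$ or on all of $(i,l]$.

In the first case, $G(-1)>0$ gives $\Omega(x_0)>\Omega(y)$, so $x_0>y$. Applying \eqref{eq:alt} for $s=0,\dots,i-1$ yields $x_i>y-i$, a contradiction. In the second case, $G(l)>0$ gives $h(x_l)<h(y-l)$, so $x_l<y-l$. Applying \eqref{eq:alt} for $s=l-1,\dots,i+1$ yields $x_{i+1}<y-i-1$, again a contradiction. This proves \eqref{eq:space}.

\subsection*{Step 3: Properties (b) and (c)}

Property (c) follows from \eqref{eq:space} and $x_0>0$. For (b), put $\Delta_i=\Omega(x_{i-1})-\Omega(x_i)$. Then $\Delta_i=iw_i-(i-1)w_{i-1}\le w_i$ by (a). It remains to show that $\Delta_i\ge h(x_i)^+/n$. Note that $h(x)/n\le\min\{x+\frac12,\frac n2\}$.

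If $x_i<-1$, then $\Omega(x_i)=0$ and $h(x_i)<0$, so the inequality holds.

If $-1\le x_i<n-1$, then $x_{i-1}>x_i+1$, either because $x_{i-1}>n$ or by \eqref{eq:space}. Hence $\Delta_i\ge\Omega(x_i+1)-\Omega(x_i)=x_i+1$, which suffices.

If $x_i\ge n-1$, let $p\ge i$ be the last index with $x_p\ge n-1$. By \eqref{eq:space}, $x_s\ge n-1$ for all $s\le p$, so $h(x_s)=n^2/2$ for these $s$. If $p=l$, then \eqref{eq:sys2} gives $\Delta_i=\lambda\ge n/2$. If $p<l$, it gives
\[
sw_s=s\lambda-\Big(\frac{n^2}2-h(x_l)\Big)\frac s{l+1-s},\qquad 0\le s\le p+1 .
\]
This is concave in $s$, so $\Delta_i\ge\Delta_{p+1}$. With $z=\min\{x_p,n\}$, we have $x_{p+1}<z-1$, by \eqref{eq:space} or by the choice of $p$. Therefore
\[
\Delta_{p+1}\ge\Omega(z)-\Omega(z-1)=z\ge n-1\ge n/2 .
\]
This completes the proof.

\end{document}
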